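\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\setlist{itemsep=1pt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{propositionC}{Proposition C}
\newtheorem*{rem-nono}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kb}{\Bbbk}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GLN}{{\mathrm{GL}(N)}}
\newcommand{\KhR}{\mathrm{KhR}_{\GLN}}
\newcommand{\skeine}{\mathcal{S}_{0,\mathrm{fr}}^{\GLN}}

\title{Non-vanishing of surface classes in skein lasagna modules via rim tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morrison, Walker and Wedrich proved that a homologically diverse surface in a
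smooth oriented $4$-manifold has a non-torsion class in the equivariant $\gl_N$
skein lasagna module. We give a short proof by constructing one linear functional
that is nonzero on all such classes. Beyond the functoriality needed to define
the module, we use only the K\"unneth formula and the homology of the unknot.
\end{abstract}

\section{Introduction}

In this article we give a short proof of the non-vanishing theorem of Morrison,
Walker and Wedrich \cite{MWW24}, on which their extension of Rasmussen's genus
bound to arbitrary $4$-manifolds rests.

Fix $N\geq 1$ and put $R:=H^*(B\GLN)=\Z[e_1,\dots,e_N]$. Consider a smooth,
compact, oriented $4$-manifold $W$ and a framed oriented link
$L\subset\partial W$, possibly empty. Equivariant $\gl_N$ link homology gives
rise to an $R$-module $\skeine(W;L)$, the \emph{equivariant skein lasagna
module}, with a grading by $H_2(W,L)\times\Z_q\times\Z_t$. Each oriented surface
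$S\subset W$ with boundary $L$ has a class in this module. One says that $S$ is
\emph{homologically diverse} if every nonempty union of closed components of $S$
is nonzero in $H_2(W)$.

\begin{theoremA}[{\cite[Theorem A]{MWW24}}]
If $S\subset W$ is a homologically diverse, smoothly embedded, oriented surface
with $\partial S=L$, then no nonzero element of $R$ annihilates the class of $S$
in $\skeine(W;L)$. This class has tridegree
\[
\bigl([S],\ (1-N)\chi(S)-N[S]\cdot[S],\ [S]\cdot[S]\bigr),
\]
where the self-intersection is taken relative to the framing of $L$.
\end{theoremA}

\begin{corollaryB}[{\cite[Corollary B]{MWW24}}]
Let $N\geq2$, let $S$ be as in Theorem A, and put $\alpha=[S]$. Write
$q^N_{\min}(\alpha)\in\Z\cup\{-\infty\}$ for the infimum of those $q$ for which
$\skeine(W;L)/\mathrm{torsion}$ is nonzero in tridegree
$(\alpha,q,\alpha\cdot\alpha)$. Then
\[
\chi(S)\leq\frac{-N\,\alpha\cdot\alpha-q^N_{\min}(\alpha)}{N-1}.
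\]
\end{corollaryB}

The proof in \cite{MWW24} specializes to a deformed skein module and computes
it. This involves the decomposition of deformed link homology from \cite{RW16},
an extension of functoriality to immersed surfaces by explicit Hopf link
classes, a comparison of foam categories, and the calculation of the $\gl_1$
skein module. For $N=2$, Ren and Willis \cite[Theorem 4.1]{ReW24} independently
computed the deformed module by means of canonical Lee generators. Our argument
computes no skein module, and it never examines the chain complex of a diagram
with a crossing.

We work over an algebraic closure $\kb$ of the fraction field of $R$. There the
unknot homology has $N$ primitive idempotents, or \emph{colors}, which can be
placed on the components of a surface. Write $u_i^2\in\kb^\times$ for the value
of an unknotted sphere of color $i$. The core of the proof is the following
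statement about the $4$-ball.

\begin{propositionC}[Proposition~\ref{prop:closed}]
A closed oriented surface $S_1\sqcup\dots\sqcup S_N\subset B^4$, with $S_i$ of
color $i$, evaluates to $\prod_i u_i^{\chi(S_i)}$, however it is knotted or
linked.
\end{propositionC}

There are three steps.
\begin{enumerate}
\item We rescale colored cobordism maps so that they are unchanged by surgery
within one color. It follows that they are invertible
(Section~\ref{sec:colors}).
\item Surgery along a Seifert hypersurface turns one color of a closed surface
into rim tori of the others. A rim torus contributes a universal scalar, and one
trivial example shows that this scalar is $1$. This proves Proposition C
(Section~\ref{sec:closed}).
\item Proposition C allows us to evaluate the input balls of a skein in $W$ by
moving them to $B^4$. A sum over suitable colorings then gives an $R$-linear map
$\skeine(W;L)\to\kb$ that takes the value $u_1^{\chi(S)}$ on every homologically
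diverse $S$ (Sections~\ref{sec:inputs} and~\ref{sec:nonvanishing}).
\end{enumerate}
From \cite{MWW24} we need only the construction of the module and of the class of
a surface. We neither use nor reprove the decomposition theorem
\cite[Theorem C]{MWW24}.

\begin{rem-nono}
Several ideas below come from earlier work. Coloring by idempotents goes back to
\cite{Lee05,Gor04,BNM06}. The invertibility in step 1 is a form of
\cite[Proposition 4.1]{Ras10}, and we obtain it by doubling and neck-cutting, in
the manner of \cite{LZ19}. The reduction to rim tori is the first step in the
proof of Sanderson's link bordism theorem by Carter, Kamada, Saito and Satoh
\cite[Theorem 1.1]{CKSS01}. From \cite{MWW24} we borrow the replacement of an
intersection point by an input ball with a Hopf link, although we need no
particular class on it, and the use of homological diversity to isolate a
constant coloring. For Khovanov homology, and up to sign, analogs of
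Proposition C are due to Rasmussen \cite{Ras05} and Tanaka \cite{Tan06} for
connected surfaces and to Gujral and Levine \cite{GL20} in general. See
\cite{RZ26} for another modification near a curve on a surface that Khovanov
homology fails to detect.
\end{rem-nono}

\noindent\textbf{Conventions.} Manifolds, links and surfaces are smooth, compact
and oriented, and corners are rounded. Surfaces are properly embedded, may be
empty or disconnected, and carry no framing unless we say so. Diffeomorphisms
and embeddings between $4$-manifolds preserve orientation. Singular homology has
integer coefficients.

\section{Equivariant skein modules}

\subsection{Link homology over a field}

\begin{definition}
A \emph{(lasagna) diagram} in a $4$-manifold $Y$ consists of finitely many
disjoint \emph{input balls} $B_j\cong B^4$ in the interior of $Y$ and a surface
$S$ in the complement of their interiors. Its \emph{inputs} are the links
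$L_j=S\cap\partial B_j$, and its \emph{output} is $S\cap\partial Y$. A
\emph{cobordism} is a diagram in a $4$-ball with exactly one input ball.
\end{definition}

By general position, the input balls of a diagram in a $4$-ball can be joined
into a tree by arcs that miss the surface. A thin regular neighborhood of the
balls and arcs is a $4$-ball which meets the surface in collars of the inputs.
(If there are no input balls, take a small ball missing the surface.) We call
the diagram in this neighborhood \emph{split}. Thus every diagram in a $4$-ball
is a split diagram followed by a cobordism.

Let $\KhR$ be equivariant $\gl_N$ link homology, constructed from the foams of
\cite{RoW20} as in \cite{ETW18}, and put $H(-):=\kb\otimes_R\KhR(-)$. We use
three standard properties.

\begin{enumerate}[label=(H\arabic*)]
\item \emph{Functoriality.} A diagram $S$ in a $4$-ball with inputs $L_j$ and
output $L'$ induces a linear map $H(S)\colon\bigotimes_jH(L_j)\to H(L')$, which
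is already defined over $R$. These maps are invariant under isotopy rel boundary,
natural under diffeomorphisms, and compatible with gluing diagrams into input
balls. Product cobordisms induce identities, and the empty diagram identifies
$H(\emptyset)$ with $\kb$.

\item \emph{K\"unneth formula.} Split diagrams induce isomorphisms.

\item \emph{The unknot.} $H(\bigcirc)=\kb[X]/(P)$, with
$P=X^N-e_1X^{N-1}+\dots+(-1)^Ne_N$, is a Frobenius algebra whose unit is the class
of the standard disk. Call its trace $\tau$. An input ball with an unknot labeled
by $a\in H(\bigcirc)$ is regarded as a \emph{decoration} of the surface.
Decorations move freely on a component and combine by multiplication. An
unknotted sphere decorated by $a$ has value $\tau(a)$. The standard annulus
bounding a two-component unlink has value $\sum_k a_k\otimes a_k^\vee$, where
$(a_k)$ and $(a_k^\vee)$ are $\tau$-dual bases and $a\otimes b$ denotes two
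standard disks decorated by $a$ and $b$ (\emph{neck-cutting}).
\end{enumerate}

Property (H1) is what makes the skein module definable. It is
\cite[Theorem 5.2]{MWW22}, in the equivariant form recorded in
\cite[Section 2.2]{MWW24}. By construction, a split diagram induces the K\"unneth
map. This gives (H2), because the complex of a split union is the tensor product
of the complexes of its parts and $\kb$ is a field that is flat over $R$. Property
(H3) is the foam calculus of \cite{RoW20,ETW18} for surfaces without seams.

\begin{remark}[Framings]
In \cite{MWW22,MWW24}, (H1) is stated for framed surfaces, but the framings serve
only to fix the gradings. Indeed, the cobordism maps are those of \cite{ETW18},
which are defined and isotopy invariant for all oriented cobordisms, with
Reidemeister I moves allowed. The passage from these maps to (H1) rests on
monoidality, the sweep-around move and the triviality of the $2\pi$ rotation.
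These are statements about link diagrams and their movies, and they read the same
with or without framings.
\end{remark}

\subsection{Fillings and surface classes}\label{sec:fillings}

A \emph{filling} $(S,v)$ of $(W,L)$ is a framed diagram $S$ in $W$ with output
$L$, together with a label $v\in\bigotimes_j\KhR(L_j)$. The $R$-module
$\skeine(W;L)$ is generated by fillings, subject to linearity in $v$, isotopy rel
boundary, and the relations
\begin{equation}\label{eq:skein}
(S\cup G,\ x\otimes y)\ \sim\ (S,\ \KhR(G)(x)\otimes y).
\end{equation}
Here $G$ is a framed diagram in an input ball $B_1$ of $S$ with output $L_1$, the
tensor $x$ labels the inputs of $G$, and $y$ labels the remaining inputs of $S$.
The homology degree of a filling is
\begin{equation}\label{eq:class}
[S]\in H_2\bigl(W,\ L\cup\textstyle\bigcup_jB_j\bigr)\cong H_2(W,L),
\end{equation}
and for homogeneous $v$ its $(q,t)$-degree is $((1-N)\chi(S),0)+\deg v$.

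A surface $S\subset W$ bounding $L$ need not admit a framing that extends that of
$L$. Its class is defined as follows \cite[Section 2.3]{MWW24}. Replace small
disks in $S$ by input balls with $(\pm1)$-framed unknots, so that the framing
extends over the rest of $S$. The signs then add up to $[S]\cdot[S]$. Label each
ball by the image of the disk class under the Reidemeister I map, which is simply
the disk class once the framing is forgotten.

A framing change by $\pm1$ shifts $(q,t)$-degrees by $(\mp N,\pm1)$, so these
labels have degree $(1-N\mp N,\pm1)$. Each puncture lowers $\chi$ by one. Adding
up the contributions gives the tridegree stated in Theorem A.

\section{Non-vanishing}

\subsection{Colored diagrams}\label{sec:colors}

The generic polynomial $P$ has $N$ distinct roots in $\kb$. Hence $H(\bigcirc)$
has a basis of orthogonal idempotents $p_1,\dots,p_N$ with sum $1$. As the trace
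form is nondegenerate, we can write $\tau(p_i)=u_i^2$ with $u_i\in\kb^\times$.
The dual basis is $(u_i^{-2}p_i)$.

A \emph{coloring} $c$ of a link or surface assigns an element of
$\{1,\dots,N\}$ to each component. For a colored surface $S$, let $S_i$ be the
part of color $i$, and define the \emph{weight}
\[
w(S,c):=\prod_{i=1}^N u_i^{\chi(S_i)}.
\]
Weights multiply when surfaces are glued along links.

For a colored diagram in a $4$-ball, let $H(S,c)$ be the map obtained by
decorating every component of $S_i$ by $p_i$. Then $H(S)=\sum_cH(S,c)$. For the
product cobordism on a link $L'$ the summands are orthogonal projections, so they
give a decomposition $H(L')=\bigoplus_cH(L',c)$. We write $v_c$ for the
$c$-component of an element $v$ of such a space, or of a tensor product of such
spaces. Since idempotents can be duplicated and moved to the boundary, $H(S,c)(v)$
depends only on $v_c$ and lies in the $c$-summand for the output $L'$. We define
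\[
Z(S,c):=w(S,c)^{-1}H(S,c)\colon\ \bigotimes_jH(L_j,c)\longrightarrow H(L',c).
\]
These maps are again invariant under isotopy, natural, and compatible with
gluing. When the coloring is understood, we write $Z(S)$ for $Z(S,c)$ and $Z(L')$
for $H(L',c)$. If $S$ has no inputs, we also regard $Z(S)$ as a vector in $Z(L')$.

A \emph{surgery} on a colored diagram uses an embedded handle
$D^k\times D^{3-k}$, $0\leq k\leq3$, that avoids the input balls and the outer
boundary and meets $S$ exactly in $\partial D^k\times D^{3-k}\subset S_i$ for
some $i$. It replaces this subset by $D^k\times\partial D^{3-k}$, colored $i$. We
require the orientation to extend over the new part.

\begin{lemma}\label{lem:surgery}
Surgery does not change $Z(S)$.
\end{lemma}
\begin{proof}
In a $4$-ball around the handle, a surgery exchanges either the empty surface and
an unknotted sphere, or two standard disks and the standard annulus, all of color
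$i$. By (H3), $Z$ equals $1$ on both members of the first pair, and
$u_i^{-2}p_i\otimes p_i$ on both members of the second.
\end{proof}

The \emph{reverse} of a cobordism in $S^3\times[0,1]$ is obtained by reflecting
the interval and reversing the orientation of the surface.

\begin{lemma}\label{lem:iso}
For every colored diagram $S$ in a $4$-ball, $Z(S)$ is an isomorphism.
\end{lemma}
\begin{proof}
The colorings of a split diagram correspond bijectively to those of its inputs
and to those of its output, so this case follows from (H2). It remains to treat
cobordisms, and these are composites of isotopies, births, deaths and saddles.
Isotopies are invertible. The composite of a birth, death or saddle with its
reverse, in either order, differs from a product cobordism by a single surgery:
it has an extra sphere, a cut neck or an extra tube. By
Lemma~\ref{lem:surgery}, both composites induce the identity.
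\end{proof}

\subsection{Evaluating closed surfaces}\label{sec:closed}

Surgery alone cannot remove every closed colored surface, as double and triple
linking numbers obstruct this \cite{CKSS01}. We need one further move. Let
$D\subset D^2$ be the concentric disk of half the radius, and consider the model
\[
V=S^1\times[-1,1]\times D^2,\qquad
A=S^1\times[-1,1]\times\{0\},\qquad
T=S^1\times\{0\}\times\partial D.
\]
Give the annulus $A$ and the torus $T$ arbitrary colors and orientations. If $V$
is embedded in the interior of $B^4$ so as to meet a closed colored surface $S$
in $A\cup T$, we call $T$ a \emph{rim torus} in $S$.

\begin{lemma}\label{lem:rim}
If $T$ is a rim torus in $S$, then $Z(S)=Z(S\setminus T)$.
\end{lemma}
\begin{proof}
We first work in the model. Divide $S^1$ into two arcs $I$ and $J$, and let
$B_I,B_J\subset V$ be the $4$-balls lying over slight enlargements of these arcs.
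Consider the $2$-sphere
\[
\Theta=\partial\bigl(I\times\{0\}\times D\bigr),
\]
colored and oriented so that it agrees with $T$ over the interior of $I$. It
meets $A$ transversely in the two points $\partial I\times\{0\}\times\{0\}$. Small
input balls around these points turn $A\cup\Theta$ into a colored diagram $G$ in
$V$, with both input balls in the interior of $B_I\cap B_J$.

Outside $B_J$ and near its boundary, $G$ agrees with $A\cup T$. By
Lemma~\ref{lem:iso} there is a label $x$ for the inputs of $G$ such that
\[
Z(G\cap B_J)(x)=Z\bigl((A\cup T)\cap B_J\bigr).
\]
Outside $B_I$ and near its boundary, $G$ agrees with $A$. So the output of
$G\cap B_I$ is a colored unknot, and by (H3) its space is spanned by the class of
the disk $A\cap B_I$. Hence
\[
Z(G\cap B_I)(x)=\rho\,Z(A\cap B_I)
\]
for some $\rho\in\kb$, which depends only on the model.

Now substitute $G$, labeled by $x$, for $A\cup T$ in $S$. We may evaluate the
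resulting diagram in $B^4$ starting with either $B_J$ or $B_I$. Comparing the two
answers gives
\begin{equation}\label{eq:rho}
Z(S)=\rho\,Z(S\setminus T).
\end{equation}

To find $\rho$, take an unknotted sphere $S^2\subset B^4$ with tubular
neighborhood $S^2\times D^2$. Embed $V$ as the part over an equatorial band, and
color and orient the sphere to match $A$. Here $T$ bounds the solid torus
$(\text{hemisphere})\times\partial D$, which misses the sphere. Thus two
surgeries remove $T$, and a third removes the sphere. It follows that
$Z(S^2\cup T)=Z(S^2)=1$, and \eqref{eq:rho} gives $\rho=1$.
\end{proof}

\begin{proposition}\label{prop:closed}
Every closed colored surface $S\subset B^4$ has $Z(S)=1$.
\end{proposition}
\begin{proof}
We induct on the number of colors that occur, starting from the empty surface.
Suppose that $S_i\neq\emptyset$ and put $S'=S\setminus S_i$. Choose a Seifert
hypersurface for $S_i$, that is, a compact oriented $3$-manifold $M$ embedded in
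the interior of $B^4$ with $\partial M=S_i$. Make it transverse to $S'$.

Then $M\cap S'$ is a finite union of circles in the interior of $M$. Their normal
bundles in $S'$ and in $M$ are orientable, hence trivial. So the circles have
disjoint neighborhoods, missing $S_i$, each of which is a copy of $V$ with
\[
S'\cap V=A,\qquad M\cap V=S^1\times\{0\}\times D^2.
\]
Delete from $M$ the interiors of the solid tori $S^1\times\{0\}\times D$. The
remaining $3$-manifold misses $S'$, and its boundary consists of $S_i$ and tori
$T_1,\dots,T_m$. A handle decomposition of it relative to $S_i$ gives a sequence
of surgeries and isotopies from $S$ to $S'\cup T_1\cup\dots\cup T_m$, in which the
$T_\ell$ are rim tori of color $i$. By Lemmas~\ref{lem:surgery}
and~\ref{lem:rim} we have $Z(S)=Z(S')$, and $S'$ has fewer colors.
\end{proof}

\subsection{Evaluating input balls}\label{sec:inputs}

Next we assign a scalar to any collection of labeled input balls, with no
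reference to a $4$-manifold containing them.

\begin{proposition}\label{prop:eps}
For all finite collections of $4$-balls $B_j$ with colored links
$L_j\subset\partial B_j$, there are linear maps
$\epsilon\colon\bigotimes_jZ(L_j)\to\kb$ with the following properties. They are
invariant under diffeomorphisms of the balls, the empty collection gives the
identity of $\kb$, and
\begin{equation}\label{eq:eps}
\epsilon\bigl(Z(G)(x)\otimes y\bigr)=\epsilon(x\otimes y)
\end{equation}
whenever $G$ is a colored diagram in $B_1$ with output $L_1$, $x$ labels the
inputs of $G$, and $y$ labels the other $L_j$.
\end{proposition}
\begin{proof}
First consider one colored link $K$ in the boundary of a $4$-ball. If $K$ bounds
a colored surface $F$ in the ball, let $\epsilon_K$ be the inverse of the
isomorphism $Z(F)\colon\kb\to Z(K)$. Otherwise let $\epsilon_K=0$. The choice of
$F$ does not matter. Indeed, view $F$ as a cobordism from $\emptyset$ to $K$, with
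reverse $\overline F$. Proposition~\ref{prop:closed} gives
$Z(\overline F)Z(F')=1$ for every choice $F'$, so $Z(F')^{-1}=Z(\overline F)$. For
a colored cobordism $C$ from $K$ to $K'$ we have
\begin{equation}\label{eq:nat}
\epsilon_{K'}\circ Z(C)=\epsilon_K.
\end{equation}
For if $K$ bounds $F$, then $K'$ bounds $C\cup F$. If $K$ bounds no colored
surface, then neither does $K'$, since $C$ can be reversed.

Given a collection $(B_j,L_j)$, embed the balls disjointly in the interior of
$B^4$. Choose any colored diagram $E$ in $B^4$ with these inputs, for instance one
whose output is their split union. If $K$ denotes the output of $E$, set
\[
\epsilon:=\epsilon_K\circ Z(E).
\]
Suppose that $E'$ is a second choice. Any two embeddings of the balls are ambient
isotopic, so we may assume that $E$ and $E'$ have the same input balls and agree
near them. Join these balls into a tree by arcs that miss $E\cup E'$. This yields
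a ball $B$ in which $E$ and $E'$ restrict to the same split diagram $E_0$, say
with output $K_0$. Outside $B$ both are cobordisms. By \eqref{eq:nat}, both
choices give $\epsilon_{K_0}\circ Z(E_0)$.

So $\epsilon$ is independent of all choices, and in particular invariant under
diffeomorphisms. For the empty collection, take $E$ to be empty. Finally, if $E$
is used to compute the left side of \eqref{eq:eps}, then $E\cup G$ can be used to
compute the right side, and the two agree by gluing.
\end{proof}

\subsection{Detecting surfaces modulo torsion}\label{sec:nonvanishing}

Let $S$ be a diagram in $W$ with output $L$. Call a coloring of $S$
\emph{admissible} if, for all $i\geq2$, the class $[S_i]\in H_2(W,L)$ defined as in
\eqref{eq:class} is zero. For $v\in\bigotimes_jH(L_j)$, put
\[
\Phi(S,v):=\sum_{c\ \mathrm{admissible}}w(S,c)\,\epsilon(v_c)\ \in\ \kb.
\]
No framing enters this definition.

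\begin{proposition}\label{prop:Phi}
The function $\Phi$ respects the relation \eqref{eq:skein}, whether or not the
diagrams are framed, and it induces an $R$-linear map
$\Phi\colon\skeine(W;L)\to\kb$.
\end{proposition}
\begin{proof}
Linearity in $v$ is clear, and isotopy invariance follows from the diffeomorphism
invariance of $\epsilon$. In the situation of \eqref{eq:skein}, a coloring of
$S\cup G$ is a pair of colorings $c$ of $S$ and $d$ of $G$ that agree on $L_1$.
Since $G$ lies in the ball $B_1$, the classes in $H_2(W,L)$ of the colored parts
are the same for $(c,d)$ as for $c$. So $(c,d)$ is admissible exactly when $c$ is.
Fix an admissible $c$ and sum over the compatible $d$. By \eqref{eq:eps} and the
definition of $Z$,
\begin{align*}
\sum_d w(S,c)\,w(G,d)\,\epsilon(x_d\otimes y_c)
&=w(S,c)\sum_d\epsilon\bigl(H(G,d)(x)\otimes y_c\bigr)\\
&=w(S,c)\,\epsilon\bigl((H(G)(x))_c\otimes y_c\bigr).
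\end{align*}
Summing over $c$ gives $\Phi(S\cup G,x\otimes y)=\Phi(S,H(G)(x)\otimes y)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The tridegree was found in Section~\ref{sec:fillings}. The filling that
represents $S$ has all its input balls labeled by disk classes. By
Proposition~\ref{prop:Phi}, we may compute $\Phi$ after forgetting framings and
putting these disks back. No input balls remain, so the value is
\[
\sum_{c\ \mathrm{admissible}}w(S,c).
\]
Let $c$ be admissible and $i\geq2$. The boundary of $[S_i]=0$ is
$[\partial S_i]\in H_1(L)$, a sum of distinct basis elements, so $S_i$ is closed.
Since $H_2(L)=0$, the map $H_2(W)\to H_2(W,L)$ is injective, and hence $S_i$ is
nullhomologous in $W$. Homological diversity forces $S_i=\emptyset$.

Thus the constant coloring by $1$ is the only admissible one, and $\Phi$ takes
the value $u_1^{\chi(S)}\neq0$ on the class of $S$. As $\Phi$ is $R$-linear and
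$\kb$ is a field containing $R$, this class is not torsion.
\end{proof}

\begin{proof}[Proof of Corollary B]
By Theorem A, $q^N_{\min}(\alpha)\leq(1-N)\chi(S)-N\,\alpha\cdot\alpha$. Now solve
for $\chi(S)$.
\end{proof}

\begin{remark}
Theorem A remains true, apart from the degree, if $S$ carries nonzero decorations
from $R[X]/(P)$, or if such elements replace the disk classes on the
$(\pm1)$-framed unknots. Each label $a$ multiplies the value of $\Phi$ by
$a(r_1)$, where $r_1$ is the root of $P$ belonging to $p_1$. This factor is nonzero
because $P$ is irreducible over the fraction field of $R$.
\end{remark}

\begin{thebibliography}{MWW24}
\small
\setlength{\itemsep}{0pt}

\bibitem[BNM06]{BNM06} D.~Bar-Natan and S.~Morrison, \emph{The Karoubi envelope
and Lee's degeneration of Khovanov homology}, Algebr. Geom. Topol. 6 (2006),
1459--1469.

\bibitem[CKSS01]{CKSS01} J.~S.~Carter, S.~Kamada, M.~Saito and S.~Satoh, \emph{A
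theorem of Sanderson on link bordisms in dimension 4}, Algebr. Geom. Topol. 1
(2001), 299--310.

\bibitem[ETW18]{ETW18} M.~Ehrig, D.~Tubbenhauer and P.~Wedrich,
\emph{Functoriality of colored link homologies}, Proc. Lond. Math. Soc. 117
(2018), 996--1040.

\bibitem[Gor04]{Gor04} B.~Gornik, \emph{Note on Khovanov link cohomology},
arXiv:math/0402266.

\bibitem[GL20]{GL20} O.~S.~Gujral and A.~S.~Levine, \emph{Khovanov homology and
cobordisms between split links}, arXiv:2009.03406.

\bibitem[Lee05]{Lee05} E.~S.~Lee, \emph{An endomorphism of the Khovanov
invariant}, Adv. Math. 197 (2005), 554--586.

\bibitem[LZ19]{LZ19} A.~S.~Levine and I.~Zemke, \emph{Khovanov homology and
ribbon concordances}, Bull. Lond. Math. Soc. 51 (2019), 1099--1103.

\bibitem[MWW22]{MWW22} S.~Morrison, K.~Walker and P.~Wedrich, \emph{Invariants of
4-manifolds from Khovanov--Rozansky link homology}, Geom. Topol. 26 (2022),
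3367--3420.

\bibitem[MWW24]{MWW24} K.~Morrison, K.~Walker and P.~Wedrich, \emph{Invariants of
surfaces in smooth 4-manifolds from link homology}, arXiv:2401.06600.

\bibitem[Ras05]{Ras05} J.~Rasmussen, \emph{Khovanov's invariant for closed
surfaces}, arXiv:math/0502527.

\bibitem[Ras10]{Ras10} J.~Rasmussen, \emph{Khovanov homology and the slice
genus}, Invent. Math. 182 (2010), 419--447.

\bibitem[ReW24]{ReW24} Q.~Ren and M.~Willis, \emph{Khovanov homology and exotic
4-manifolds}, arXiv:2402.10452.

\bibitem[RZ26]{RZ26} Q.~Ren and F.-R.~Zhan, \emph{Insensitivity of Khovanov
homology under rim surgery}, arXiv:2607.25302.

\bibitem[RoW20]{RoW20} L.-H.~Robert and E.~Wagner, \emph{A closed formula for the
evaluation of foams}, Quantum Topol. 11 (2020), 411--487.

\bibitem[RW16]{RW16} D.~E.~V.~Rose and P.~Wedrich, \emph{Deformations of colored
$\mathfrak{sl}_N$ link homologies via foams}, Geom. Topol. 20 (2016), 3431--3517.

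\bibitem[Tan06]{Tan06} K.~Tanaka, \emph{Khovanov--Jacobsson numbers and invariants
of surface-knots derived from Bar-Natan's theory}, Proc. Amer. Math. Soc. 134
(2006), 3685--3689.

\end{thebibliography}

\end{document}
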